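\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ms}{\mathbf{M}}
\newcommand{\Hs}{\mathcal{H}^{N-2}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ep}{\varepsilon}

\title{Cauchy limit laws for stochastic areas on flag manifolds and compact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

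\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of the integral of a singular one-form along an elliptic diffusion on a compact manifold. The form is only required to be smooth outside a closed polar set and to have an integrable differential there. The integral divided by time converges in distribution if and only if the residue of the form has finite mass, and the limit is then a Cauchy law whose parameter is half of this mass. This gives the joint limit law of the stochastic areas on every generalized flag manifold and for every invariant metric, with parameters read off the root system. When the limiting areas are independent, we prove that the convergence takes place at the optimal rate $1/t$. As an application, we obtain the simultaneous asymptotic windings of all the minors of a unitary Brownian motion.
\end{abstract}

\tableofcontents

\section{Introduction}

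L\'evy's stochastic area \cite{Levy} and the winding angle studied by Spitzer \cite{Spitzer} are the two basic examples of line integrals along a Brownian path. Their analogues on curved spaces are the subject of the monograph \cite{book}. On a compact K\"ahler manifold the K\"ahler form has no global primitive. Area forms are therefore singular, and their singularities produce Cauchy laws in large time.

This was shown by Baudoin and Wang for complex projective spaces \cite{BW1} and Grassmannians \cite{BW2}. Baudoin, Demni, Kuijper and Wang \cite{BDKW} then considered the full flag manifold $\U(n)/\U(1)^n$. They proved that the $n$ stochastic areas attached to the last row of a unitary matrix, divided by $t$, converge to independent Cauchy variables with parameter $n-1$. Kuijper \cite{Kuijper} extended this to partial flag manifolds whose blocks have a common size $m$, where the parameter is $m(n-m)$. These works use the metric induced by the bi-invariant metric of $\U(n)$, and they rely on a radial process which is a diffusion of Jacobi type. As pointed out in \cite{Kuijper}, the radial process is no longer a diffusion when the blocks have different sizes. The same paper sets out the program of treating all compact homogeneous symplectic manifolds. Non-compact Hermitian symmetric spaces are studied by Baudoin and Reber \cite{BR}, who note the absence of a general theory.

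A second line of work requires no symmetry but a regular singular set. Franchi obtained Cauchy limits for forms with finitely many poles on a compact surface \cite{Franchi1} (see also \cite{Watanabe}), and for windings around loops in a compact three-manifold \cite{Franchi2}. The volume of a smooth submanifold of codimension two appears as a Cauchy parameter in the work of Franchi and Le Jan \cite{FLJ} on Poisson clouds of Euclidean Brownian paths. On a flag manifold, however, the area forms blow up along hypersurfaces that cross each other and are in general singular.

The main result of this paper, Theorem \ref{main}, needs neither symmetry nor regularity. Let $X$ be an elliptic diffusion on a compact manifold $M$, with invariant density $p$. Let $\omega$ be a one-form which is smooth outside a closed polar set $Z$, and such that $d\omega$ is integrable on $M\setminus Z$. The residue $R$ of $\omega$ is the part of the distributional differential of $\omega$ that lies on $Z$, in a suitable gauge. We prove that $\frac1t\int_{X[0,t]}\omega$ converges in distribution to a possibly shifted Cauchy variable with parameter
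\[
\frac12\int_Z p\,d|R|
\]
if the residue has finite mass, and that it escapes to infinity otherwise. The theorem also gives the joint law for several forms and several times, together with a necessary and sufficient condition for independence. The assumption on $d\omega$ cannot be removed.

On a generalized flag manifold $G/H$ with an arbitrary invariant metric $(x_\alpha)$, the area associated with a weight $\lambda$ turns out to have the parameter
\[
\frac12\sum_{\alpha}\frac{|(\lambda,\alpha)|}{x_\alpha},
\]
the sum being over positive roots. On partial flag manifolds with blocks of any sizes, the areas attached to the minors are asymptotically independent, except that complementary minors have opposite areas. The limit theorems of \cite{BDKW,Kuijper} are special cases. We also prove that, in the independent case, the error is of exact order $1/t$; optimal rates in Spitzer's theorem were found in \cite{BPY}. We do not extend the closed formulas at finite time of \cite{BDKW,Kuijper}, which depend on the Jacobi structure.

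The use of an exponential martingale built from a radial function goes back to Yor \cite{Yor} and is central in \cite{BDKW}. Here the radial function is the norm of a two-form potential of $\omega$, and it gives an approximate martingale. We control it by a vector-valued version of the computation behind Kato's inequality for measures \cite{BP}. The converse statement, and the value of the parameter, come from a lower bound on a magnetic energy, inspired by the Jacobian estimates of Ginzburg--Landau theory \cite{JS}.

Section \ref{sec:prelim} defines the mass and the residue and recalls the geometry of flag manifolds. The general limit theorem is proved in Section \ref{sec:line}. Section \ref{sec:areas} is devoted to stochastic areas and to the rate of convergence, and Section \ref{sec:wind} to windings on unitary groups and spheres.

\section{Preliminaries}\label{sec:prelim}

This section fixes the setting and introduces the quantity that governs the limit law. Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $N\ge2$. Integrals with no indicated measure are taken with respect to the Riemannian volume. The Cauchy law with parameter $c\ge0$ has characteristic function $e^{-c|u|}$.

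\subsection{Diffusions and polar sets}

Let $X$ be the diffusion with generator $L=\frac12\Delta+b$, where $b$ is a smooth vector field. Every smooth elliptic diffusion has this form for some metric. The invariant probability is $\mu=p\,\vol$ with $p$ smooth and positive, and the vector field
\[
\mathcal J=pb-\tfrac12\nabla p
\]
is divergence free. For Brownian motion, $p=1/\vol(M)$ and $\mathcal J=0$. We write $\|\cdot\|_q$ for the norm of $L^q(\mu)$ and $P_t$ for the semigroup of $X$. Recall that $P_1$ is bounded from $L^1$ to $L^\infty$, that $P_tf\to\mu(f)$ in $L^1$ as $t\to\infty$, and that $L$ maps $C^\infty(M)$ onto the smooth functions of mean zero.

Let $Z\subset M$ be a closed polar set and $\Omega=M\setminus Z$. Polarity means that $X$ started in $\Omega$ never hits $Z$. Equivalently, there are $\chi_m\in C_c^\infty(\Omega)$ with $0\le\chi_m\le1$ and $\chi_m\to1$ in $W^{1,2}(M)$; see \cite{FOT}. The set $\Omega$ is connected and has full measure. Every closed set of finite Hausdorff measure $\Hs$ is polar.

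We denote by $\delta$ the codifferential. Line integrals are taken in the Stratonovich sense. If $\xi$ is a smooth complex one-form on $\Omega$ and $Y(t)=\exp\int_{X[0,t]}\xi$, It\^o's formula shows that
\begin{equation}\label{ito}
Y(t)-\int_0^tY(s)\Big(-\frac12\delta\xi+\xi(b)+\frac12\,\xi\cdot\xi\Big)(X(s))\,ds
\end{equation}
is a local martingale. The dot denotes the complex \emph{bilinear} extension of the metric.

Two-forms are normed so that the $e^i\wedge e^j$, $i<j$, are orthonormal. For a function $f$ and a two-form $\nu$ we then have
\begin{equation}\label{pyth}
|df\wedge\nu|^2+|\iota_{\nabla f}\nu|^2=|df|^2|\nu|^2 .
\end{equation}
Let $\mathcal G$ be the Green operator of the Hodge Laplacian $d\delta+\delta d$. It is compact from finite measures to $W^{1,1}$. Indeed, for $1<q<N/(N-1)$, measures embed compactly in $W^{-1,q}$, which $\mathcal G$ maps to $W^{1,q}$.

\subsection{Mass and residue of a singular one-form}

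\begin{definition}\label{def:mass}
A smooth real one-form $\omega$ on $\Omega$ is \emph{admissible} if $F:=d\omega$ is integrable on $\Omega$. Let $\mathcal T$ be the space of smooth two-forms $\phi$ on $M$ such that $\delta\phi$ has compact support in $\Omega$. The \emph{mass} of $\omega$ is
\[
\Ms(\omega):=\sup\{\ell_\omega(\phi)\mid\phi\in\mathcal T,\ |\phi|\le p\}\in[0,\infty],
\qquad
\ell_\omega(\phi):=\int_\Omega\langle\omega,\delta\phi\rangle-\int_\Omega\langle F,\phi\rangle .
\]
\end{definition}

The functional $\ell_\omega$ measures the failure of Stokes' formula across $Z$. It does not change if we add to $\omega$ the differential of a smooth function on $\Omega$. No integrability of $\omega$ itself is assumed.

\begin{prop}\label{residue}
An admissible form $\omega$ has finite mass if and only if there is $h\in C^\infty(\Omega)$ such that $\beta=\omega-dh$ is integrable and its distributional differential on $M$ is a finite measure. In that case
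\[
d\beta=F+R,\qquad \Ms(\omega)=\int p\,d|R|,
\]
where $R$ is a two-form valued measure carried by $Z$. Neither $R$ nor $a(\omega):=\int\beta(\mathcal J)$ depends on $h$. Moreover, $h$ can be chosen so that
\begin{equation}\label{gauge}
\beta=\delta\Phi+\kappa,\qquad \Phi=\mathcal G(F+R),\qquad d\Phi=0,
\end{equation}
where $\kappa$ is a harmonic form on $M$, and $\Phi\in W^{1,1}(M)$ is smooth on $\Omega$.
\end{prop}

\begin{proof}
If such an $h$ exists, let $R$ be the restriction of $d\beta$ to $Z$. Then $\ell_\omega(\phi)=\langle R,\phi\rangle$ on $\mathcal T$, so the mass is finite.

Conversely, assume that $\Ms(\omega)<\infty$. By the Hahn--Banach and Riesz theorems, $\ell_\omega$ is represented by a measure $R$ with $\int p\,d|R|=\Ms(\omega)$. Since $\ell_\omega$ vanishes on forms compactly supported in $\Omega$, this measure is carried by $Z$. The measure $S=F+R$ satisfies
\[
\langle S,\phi\rangle=\int\langle\omega,\delta\phi\rangle,\qquad\phi\in\mathcal T.
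\]
Every smooth coclosed two-form belongs to $\mathcal T$, so $S$ is closed and has no harmonic part. Hence $\Phi=\mathcal GS$ satisfies $d\Phi=0$ and $d\delta\Phi=S$, and it is smooth on $\Omega$ by elliptic regularity.

Consider the functional $\xi\mapsto\int\langle\omega-\delta\Phi,\xi\rangle$ on smooth coclosed one-forms with compact support in $\Omega$. If the harmonic projection of $\xi$ on $M$ is zero, then $\xi=\delta\phi$ with $\phi\in\mathcal T$, and the functional vanishes at $\xi$. It therefore factors through the harmonic projection, and equals $\int\langle\kappa,\xi\rangle$ for some harmonic $\kappa$. By de Rham's theorem, $\omega-\delta\Phi-\kappa$ is exact on $\Omega$. This gives \eqref{gauge}.

For the independence of $h$, it is enough to prove the following: if $h\in C^\infty(\Omega)$ and $dh$ is integrable, then $\int\langle dh,\xi\rangle=0$ for every smooth coclosed one-form $\xi$ on $M$. Let $\tau_l$ be a bounded smooth function with $0\le\tau_l'\le1$ and $\tau_l(y)=y$ for $|y|\le l$. We have $\int\langle d(\chi_m\tau_l(h)),\xi\rangle=0$, and we let first $m$ and then $l$ tend to infinity.
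\end{proof}

We call $R$ the \emph{residue} of $\omega$. Both $R$ and $a(\omega)$ are linear in $\omega$. For instance, the residue of $d\arg z$ at $0$ has total variation $2\pi$.

\subsection{Generalized flag manifolds}\label{sec:flag}

We refer to \cite[Chapter 8]{Besse} for the following facts. Let $G$ be a compact connected Lie group, $H$ the centralizer of a torus, and $T\subset H$ a maximal torus. Fix an $\mathrm{Ad}$-invariant inner product $(\cdot,\cdot)$ on $\mathfrak g$. Roots and weights are viewed as real linear forms on $\mathfrak t$. The tangent space of $G/H$ at the origin is a sum of root planes $\bigoplus_{\alpha\in\Sigma}\mathfrak m_\alpha$, where $\Sigma$ contains one element of each pair $\pm\alpha$ of roots of $G$ that are not roots of $H$. These planes are inequivalent $T$-modules. Hence they are orthogonal for every invariant metric, and such a metric equals $x_\alpha(\cdot,\cdot)$ on $\mathfrak m_\alpha$ for some $x_\alpha>0$. The \emph{normal} metric corresponds to $x_\alpha\equiv1$.

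Let $\lambda$ be the weight of a character of $H$, and assume that it is not orthogonal to all the roots. Let $E_\lambda$ be the irreducible unitary representation of $G$ with extremal weight $\lambda$, and $v_\lambda$ a unit vector of weight $\lambda$. Given a unit vector $\xi\in E_\lambda$, we set $\sigma(g)=\langle gv_\lambda,\xi\rangle$. The function $|\sigma|$ and the set $D=\{\sigma=0\}$ descend to $G/H$.

\begin{definition}\label{def:area}
The \emph{area form} associated with $(\lambda,\xi)$ is the one-form on $(G/H)\setminus D$ whose pull-back to $G$ is
\[
d\arg\sigma-\mathrm{Im}\,\langle g^{-1}dg\,v_\lambda,v_\lambda\rangle .
\]
Its integral along Brownian motion is the corresponding \emph{stochastic area}.
\end{definition}

For $G=\U(n)$, $H=\U(1)^n$ and $\sigma(U)=U_{nj}$, this is the $j$-th stochastic area of \cite{BDKW}.

Order the roots lexicographically, first by $\lambda$, then by a generic central element of $\mathfrak h$, and then by any ordering of the roots of $H$. This defines an invariant complex structure $J$ for which $gH\mapsto[gv_\lambda]\in\Pb(E_\lambda)$ is holomorphic. Thus $\sigma$ is a nonzero holomorphic section of the pull-back of $\mathcal O(1)$. With the convention $d^cf=-df\circ J$, for which $d^c\log|z|=d\arg z$, the area form equals $d^c\log|\sigma|$. Note that $J$ depends on $\lambda$.

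\section{Stochastic line integrals of singular one-forms}\label{sec:line}

In this section we prove the general limit theorem. We fix admissible forms $\omega_1,\dots,\omega_k$, and for $u\in\R^k$ we write
\[
\theta_j(t)=\int_{X[0,t]}\omega_j,\qquad \omega_u=\sum_{j=1}^ku_j\omega_j,\qquad
P_t^uf(x)=\E_x\big[e^{i\langle u,\theta(t)\rangle}f(X(t))\big].
\]
The operators $P^u_t$ form a semigroup. They satisfy $|P_t^uf|\le P_t|f|$, so they are contractions of $L^1(\mu)$.

\subsection{A radial function}

For the angle form in the plane, $d\log|z|+i\,d\arg z$ is isotropic for the bilinear product. The next lemma shows that every form of finite mass has a similar property in an asymptotic sense.

\begin{lemma}\label{radial}
Let $\omega$ have finite mass and let $\Phi$ be as in \eqref{gauge}. On $\Omega$, set
\[
r=\sqrt{1+|\Phi|^2},\qquad\zeta=-dr+i\,\delta\Phi .
\]
Then $\zeta$ and $Lr$ are integrable on $\Omega$, and
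\[
\int_\Omega Lr\,d\mu\le\frac12\Ms(\omega),\qquad
\lim_{\ep\downarrow0}\ \ep\int_\Omega e^{-\ep r}\,|\zeta\cdot\zeta|\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
The integrability of $\zeta$ follows from $\Phi\in W^{1,1}$. Put $\nu=\Phi/r$ and $q=|\nabla\Phi|^2-|dr|^2$. Since $dr=\langle\nu,\nabla\Phi\rangle$ and $|\nu|^2=1-r^{-2}$, we have
\begin{equation}\label{defect}
q=|\nabla\Phi-dr\otimes\nu|^2+\frac{|dr|^2}{r^2}\ge0 .
\end{equation}
Computing $\Delta(r^2)$ gives, wherever $\Phi$ is smooth,
\begin{equation}\label{kato}
\Delta r=\frac qr-\langle\nu,\nabla^*\nabla\Phi\rangle .
\end{equation}

Choose smooth forms $F_m\to F$ in $L^1$ and $R_m\to R$ weakly, with $\limsup\int p|R_m|\le\Ms(\omega)$. Let $\Phi_m=\mathcal G(F_m+R_m)$ and define $r_m,\nu_m,q_m$ accordingly. By compactness of $\mathcal G$, we have $\Phi_m\to\Phi$ in $W^{1,1}$. Passing to a subsequence, $\Phi_m$ and $\nabla\Phi_m$ also converge almost everywhere. The Weitzenb\"ock formula reads $d\delta+\delta d=\nabla^*\nabla+\mathcal W$ with $\mathcal W$ a smooth endomorphism, and the harmonic part of $F_m+R_m$ tends to zero. Therefore
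\[
\nabla^*\nabla\Phi_m=R_m+g_m,\qquad g_m\to g:=F-\mathcal W\Phi\quad\text{in }L^1,
\]
while $\nabla^*\nabla\Phi=g$ on $\Omega$. Multiplying \eqref{kato} for $\Phi_m$ by $p$ and integrating over $M$, we get
\begin{equation}\label{approx}
\int p\,\frac{q_m}{r_m}\le\int r_m\Delta p+\int p|R_m|+\int p\langle\nu_m,g_m\rangle .
\end{equation}
By Fatou's lemma,
\[
\int p\,\frac qr\le\int r\Delta p+\Ms(\omega)+\int p\langle\nu,g\rangle .
\]
Thus $q/r$ and $\Delta r$ are integrable on $\Omega$, and $\int_\Omega p\Delta r\le\int r\Delta p+\Ms(\omega)$. Since $\frac12\Delta p=\mathrm{div}(pb)$ and $r\in W^{1,1}(M)$, we have $\frac12\int r\Delta p=-\int p\,dr(b)$. The first assertion follows.

By \eqref{kato} and \eqref{approx}, the functions $\Delta r_m$ are bounded in $L^1$. Integration by parts gives $\ep\int e^{-\ep r_m}|dr_m|^2=\int e^{-\ep r_m}\Delta r_m$. Using Fatou's lemma for the first bound below, and dominated convergence for the second, we obtain
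\begin{equation}\label{twobounds}
\sup_{\ep>0}\ \ep\int e^{-\ep r}|dr|^2<\infty,\qquad
\ep\int e^{-\ep r}q=\int\ep r e^{-\ep r}\,\frac qr\ \xrightarrow[\ep\to0]{}\ 0 .
\end{equation}

We now use that $\Phi$ is closed. By \eqref{defect}, $\nabla\Phi=dr\otimes\nu+O(\sqrt q)$, with constants depending only on $N$. Taking the trace and the antisymmetric part, we find
\[
\delta\Phi=-\iota_{\nabla r}\nu+O(\sqrt q),\qquad 0=d\Phi=dr\wedge\nu+O(\sqrt q).
\]
Then \eqref{pyth} and \eqref{defect} give $|\iota_{\nabla r}\nu|^2=|dr|^2+O(q)$. Since $\iota_{\nabla r}\nu$ is orthogonal to $dr$,
\[
\zeta\cdot\zeta=|dr|^2-|\delta\Phi|^2-2i\langle dr,\delta\Phi\rangle=O\big(q+\sqrt q\,|dr|\big).
\]
The second assertion follows from \eqref{twobounds} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Characteristic function of the line integrals}

\begin{prop}\label{char}
Assume that $\omega=\omega_u$ has finite mass. Put $c=\int_\Omega Lr\,d\mu$ and $z=-c+ia(\omega)$. For every $s>0$,
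\[
\lim_{\ep\downarrow0}\big\|P^{\ep u}_{s/\ep}1-e^{sz}\big\|_1=0 .
\]
\end{prop}

\begin{proof}
Write $\omega=dh+\beta$ with $\beta$ as in \eqref{gauge}. The form $\beta$ is coclosed on $M$ in the sense of distributions, so $a(\omega)=\int\beta(b)\,d\mu$. Hence the integrable function $\gamma=-Lr+i\beta(b)-z$ has mean zero. Given $\eta>0$, we can thus choose $f\in C^\infty(M,\C)$ with $\|Lf+\gamma\|_1\le\eta$. Let $\psi=e^{\ep(f-r)}$ and
\[
Y(t)=\psi(X(t))\exp\Big(i\ep\int_{X[0,t]}\beta-\ep zt\Big).
\]
By \eqref{ito}, $Y(t)-\int_0^tY(t')\rho(X(t'))\,dt'$ is a local martingale, where
\[
\rho=\ep(Lf+\gamma)+\frac{\ep^2}2(\zeta+df+i\kappa)\cdot(\zeta+df+i\kappa).
\]
The form $df+i\kappa$ is bounded, so Lemma \ref{radial} yields $\|e^{-\ep r}\rho\|_1\le\ep(\eta+o(1))$. For $t\le s/\ep$ we have
\[
|Y(t)|\le e^{\ep\|f\|_\infty+s|z|}\,e^{-\ep r(X(t))}.
\]
Under the stationary law $\Pb_\mu$, the local martingale is therefore dominated on $[0,s/\ep]$ by an integrable variable, and it is a martingale. It follows that
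\[
\int\big|\E_x[Y(s/\ep)]-\psi(x)\big|\,\mu(dx)\le s\,e^{s|z|}\eta+o(1).
\]
The functions $f,r,h$ do not depend on $\ep$ and are finite almost everywhere. By stationarity and bounded convergence, $\psi\to1$ in $L^1(\mu)$ and $e^{sz}Y(s/\ep)-e^{i\ep\langle u,\theta(s/\ep)\rangle}\to0$ in $L^1(\Pb_\mu)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Magnetic energy}

The forms are now allowed to have infinite mass. Define
\[
\mathcal E(u)=\inf\Big\{\frac12\int|d\psi+i\psi\,\omega_u|^2d\mu\ \Big|\ \psi\in C_c^\infty(\Omega,\C),\ \|\psi\|_2=1\Big\}.
\]

\begin{lemma}\label{decay}
For $f\in L^2(\mu)$ and $t\ge0$, we have $\|P_t^uf\|_2\le e^{-t\mathcal E(u)}\|f\|_2$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\Omega)$. Let $K\Subset\Omega$ be a smooth domain containing the support of $f$, with exit time $\tau_K$, and put $\mathcal D=d+i\omega_u$. By It\^o's formula, the solution $w$ of
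\[
\partial_tw=-\tfrac12\mathcal D^*\mathcal Dw+(\mathcal Dw)(b),\qquad w(0)=f,\qquad w|_{\partial K}=0,
\]
is $w(t,x)=\E_x[e^{i\langle u,\theta(t)\rangle}f(X(t));\,t<\tau_K]$. Here the adjoint refers to the Riemannian volume. Integrating by parts,
\[
\frac d{dt}\|w\|_2^2=-\int_K|\mathcal Dw|^2d\mu+\int_K d|w|^2(\mathcal J)\le-2\mathcal E(u)\|w\|_2^2,
\]
because $\mathcal J$ is divergence free. As $K$ increases to $\Omega$, we have $\tau_K\to\infty$, and the claim follows.
\end{proof}

\begin{prop}\label{lower}
For every $u\in\R^k$,
\[
\liminf_{\ep\downarrow0,\ u'\to u}\frac{\mathcal E(\ep u')}\ep\ge\frac12\Ms(\omega_u).
\]
\end{prop}

\begin{proof}
Write $\omega=\omega_u$, $\omega'=\omega_{u'}$ and $\mathcal D=d+i\ep\omega'$. Consider a sequence of triples $(\ep,u',\psi)$ with $\ep\to0$, $u'\to u$, $\psi\in C_c^\infty(\Omega,\C)$, $\|\psi\|_2=1$ and
\[
\frac1\ep\int|\mathcal D\psi|^2d\mu\to A<\infty .
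\]
Fix $\phi\in\mathcal T$ with $|\phi|\le p$. We must prove that $\ell_\omega(\phi)\le A$.

Since $|d|\psi||\le|\mathcal D\psi|$, Poincar\'e's inequality on $M$ shows that $|\psi|\to1$ in $L^2$. Let $K\Subset\Omega$ be a smooth connected domain containing the support of $\delta\phi$. The forms $\omega'$ are uniformly bounded on $K$, so $\|d\psi\|_{L^2(K)}=O(\sqrt\ep)$. By the Sobolev--Poincar\'e inequality, there is $q>2$ such that
\begin{equation}\label{sob}
\|\psi-\psi_K\|_{L^q(K)}=O(\sqrt\ep),
\end{equation}
where $\psi_K$ is the mean of $\psi$ on $K$. Multiplying $\psi$ by a constant phase, we may assume that $\psi_K\to1$.

Given $\eta>0$, choose a smooth $g:[0,\infty)\to[0,1]$ such that $g(y)=y$ near $0$, $g=1$ on a neighborhood of $[1,\infty)$, and $0\le g'\le1+\eta$. Then $\vartheta=g(|z|^2)\,d\arg z$ is a bounded smooth one-form on $\C$, and
\[
j=\psi^*\vartheta+\ep g(|\psi|^2)\,\omega'
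\]
is smooth with compact support in $\Omega$. Where $\psi\ne0$,
\[
dj-\ep g(|\psi|^2)\,d\omega'=2g'(|\psi|^2)\,d|\psi|\wedge|\psi|(d\arg\psi+\ep\omega'),
\]
and $|\mathcal D\psi|^2=|d|\psi||^2+|\psi|^2|d\arg\psi+\ep\omega'|^2$. Hence
\[
\big|dj-\ep g(|\psi|^2)\,d\omega'\big|\le(1+\eta)|\mathcal D\psi|^2 .
\]
This extends by continuity to the closure of $\{\psi\neq0\}$, and it is trivial elsewhere. Since $g(|\psi|^2)\to1$ boundedly in measure, we obtain
\begin{equation}\label{jac}
\limsup\frac1\ep\int\langle j,\delta\phi\rangle=\limsup\frac1\ep\int\langle dj,\phi\rangle\le\int\langle d\omega,\phi\rangle+(1+\eta)A .
\end{equation}

The form $\vartheta$ is closed near $1$. We can thus find $f\in C_c^\infty(\C)$ such that $\vartheta-df$ vanishes on a disc $B$ centered at $1$. As $d(f\circ\psi)$ is orthogonal to $\delta\phi$, the Cauchy--Schwarz inequality, Markov's inequality and \eqref{sob} give
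\[
\Big|\int\langle\psi^*\vartheta,\delta\phi\rangle\Big|\le C\int_{K\cap\{\psi\notin B\}}|d\psi|=O(\ep^{1/2+q/4})=o(\ep).
\]
The left side of \eqref{jac} is therefore $\int\langle\omega,\delta\phi\rangle$. Letting $\eta\to0$ gives $\ell_\omega(\phi)\le A$.
\end{proof}

\subsection{Limit theorem}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $X$ be a smooth elliptic diffusion on the compact connected manifold $M$, started at a point outside the closed polar set $Z$. Let $\omega_1,\dots,\omega_k$ be admissible forms.
\begin{itemize}
\item[(i)] Assume that the masses are finite, and let $R_1,\dots,R_k$ be the residues. As $t\to\infty$, the finite-dimensional distributions of $(\theta(st)/t)_{s\ge0}$ converge to those of the Cauchy process $(\mathcal C(s))_{s\ge0}$ defined by
\[
\E\,e^{i\langle u,\mathcal C(s)\rangle}=\exp\bigg(is\sum_{j=1}^ku_ja(\omega_j)-\frac s2\int_Zp\,d\Big|\sum_{j=1}^ku_jR_j\Big|\bigg).
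\]
The components of $\mathcal C$ are independent if and only if the measures $|R_j|$ are pairwise singular.
\item[(ii)] If $\Ms(\omega_j)=\infty$, then $|\theta_j(t)|/t\to\infty$ in probability.
\end{itemize}
In particular, $\theta(t)/t$ converges in distribution if and only if all the masses are finite.
\end{theorem}

\begin{proof}
Let $\ep=1/t$. Lemma \ref{decay} and Proposition \ref{lower} give
\begin{equation}\label{upper}
\limsup_{\ep\downarrow0}\big\|P^{\ep u}_{s/\ep}1\big\|_2\le e^{-s\Ms(\omega_u)/2}.
\end{equation}
In case (i), it follows that the constant $c$ of Proposition \ref{char} is at least $\Ms(\omega_u)/2$. By Lemma \ref{radial}, it is equal to $\Ms(\omega_u)/2$. Thus $P^{\ep u}_{s/\ep}1\to e^{sz(u)}$ in $L^1$, where $sz(u)$ is the exponent in the statement. Since all the operators are contractions of $L^1$, induction on $l$ yields
\begin{equation}\label{product}
P^{\ep u^1}_{s_1/\ep}\cdots P^{\ep u^l}_{s_l/\ep}1\longrightarrow\exp\big(s_1z(u^1)+\dots+s_lz(u^l)\big)\quad\text{in }L^1,
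\end{equation}
for all $u^1,\dots,u^l\in\R^k$ and $s_1,\dots,s_l>0$.

Apply $P_1$ to \eqref{product}. The convergence becomes uniform, and by the Markov property this proves the claim for the process $(\theta(1+st)-\theta(1))/t$. For $t'\ge1$, the law of $X(t')$ has a density with respect to $\mu$ which is bounded uniformly in $t'$. Hence the increments $\theta(t'+1)-\theta(t')$ form a tight family, and the shift by one unit of time has no effect on the limit.

If the $|R_j|$ are pairwise singular, then $|\sum u_jR_j|=\sum|u_j||R_j|$ and the components are independent. Conversely, let $f_j$ be the densities of the $R_j$ with respect to a common dominating measure. Independence forces $|f_j\pm f_l|=|f_j|+|f_l|$ almost everywhere, for both signs and for $j\ne l$. The parallelogram identity then gives $|f_j||f_l|=0$.

In case (ii), \eqref{upper} and the same time shift show that $\E\,e^{iy\theta_j(t)/t}\to0$ for every real $y\neq0$. Integrating against the standard Gaussian law in $y$, we get $\E\exp(-\theta_j(t)^2/2t^2)\to0$.
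\end{proof}

\begin{remark}
Both cases occur, and the residue need not be rectifiable. On the Riemann sphere, every finite signed measure carried by a compact polar set is the residue of $d^cf$, where $f$ is its logarithmic potential. On the other hand, let $a_m,b_m$ be distinct nonzero points tending to $0$, with $\sum|a_m-b_m|<\infty$. Then $\sum_md\arg\frac{z-a_m}{z-b_m}$ is admissible and has infinite mass.
\end{remark}

\begin{remark}
The integrability of $d\omega$ cannot be dropped. Consider Brownian motion on the unit sphere $\mathbb S^2$, polar coordinates $(\varrho,\varphi)$ around a point $Z$, and $\omega=g(\varrho)\,d\varphi$ with $g=0$ for $\varrho\ge1$. If $g$ equals a constant $\alpha>0$ near $0$, the limit is Cauchy with parameter $\alpha/4$. Starting from $\alpha=1$, we modify $g$ inductively. At step $m$, choose $t_m>m$ so that the law of $\theta(t_m)/t_m$ is within $1/m$ of the current limit in the L\'evy metric. Then choose $\varrho_m<1/m$, smaller than the previous radii, so that $X$ enters $\{\varrho<\varrho_m\}$ before time $t_m$ with probability at most $1/m$. Change $g$ on $(0,\varrho_m)$ only, replacing its value $\alpha$ near $0$ by $3-\alpha$. For the resulting smooth form on $\mathbb S^2\setminus Z$, the laws of $\theta(t)/t$ have two different Cauchy limit points.
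\end{remark}

\section{Stochastic area functionals}\label{sec:areas}

In this section $X$ is a Brownian motion, so that $a=0$ and $p=1/\vol(M)$. We compute the residues of area forms and then estimate the speed of convergence.

\subsection{Compact complex manifolds}

Let $\sigma$ be a nonzero meromorphic section of a Hermitian holomorphic line bundle over a compact complex manifold. Its divisor has finite $\Hs$-measure and is therefore polar. The form $d^c\log|\sigma|$ is integrable. The Poincar\'e--Lelong formula \cite[Chapter III]{Demailly} states that
\begin{equation}\label{PL}
dd^c\log|\sigma|=2\pi\sum_D\mathrm{ord}_D(\sigma)\,[D]+F,
\end{equation}
where $F$ is smooth and $D$ runs over the irreducible hypersurfaces. For any Riemannian metric, the current $[D]$ is the product of $\Hs|_D$ and the oriented unit conormal two-form of $D$. Distinct irreducible hypersurfaces meet in an $\Hs$-null set. Theorem \ref{main} therefore has the following consequence.

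\begin{corollary}\label{divisors}
Let $M$ be a compact connected complex manifold with any Riemannian metric. Let $\omega_j=d^c\log|\sigma_j|$ for sections $\sigma_1,\dots,\sigma_k$ as above, and start $X$ outside their divisors. Then
\[
\lim_{t\to\infty}\E\,e^{i\langle u,\theta(t)\rangle/t}=\exp\bigg(-\frac\pi{\vol(M)}\sum_D\Big|\sum_{j=1}^ku_j\,\mathrm{ord}_D(\sigma_j)\Big|\,\Hs(D)\bigg).
\]
\end{corollary}

\subsection{Stochastic areas on flag manifolds}

Let $M=G/H$ carry an invariant metric $(x_\alpha)$, and set
\[
c(\lambda)=\frac12\sum_{\alpha\in\Sigma}\frac{|(\lambda,\alpha)|}{x_\alpha}.
\]
For the normal metric and a dominant weight, $c(\lambda)$ is the inner product of $\lambda$ with the half sum of the positive roots.

\begin{lemma}\label{flagmass}
Let $\omega$ be the area form associated with $(\lambda,\xi)$, let $R$ be its residue, and let $V=-\log|\sigma|\ge0$. Outside $D$,
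\[
\delta\omega=0,\qquad|\omega|=|dV|,\qquad\langle\omega,dV\rangle=0 .
\]
Moreover $\Delta V=2c(\lambda)-|R|$ in the sense of distributions on $M$, and $\Ms(\omega)=2c(\lambda)$.
\end{lemma}

\begin{proof}
The complex structure $J$ of Section \ref{sec:flag} is a quarter turn on each root plane, so the metric is Hermitian. This gives the two identities involving $dV$, because $\omega=-d^cV$. The fundamental form $\varpi=\langle J\cdot,\cdot\rangle$ need not be closed. However, $\delta\varpi$ is an invariant one-form, and it vanishes because $T$ fixes no nonzero tangent vector at the origin. Consequently $\delta(f\varpi)=-d^cf$ for every function $f$. In particular $\omega=\delta(V\varpi)$ is coclosed, and for smooth $f$,
\[
\langle F+R,f\varpi\rangle=\int\langle\omega,\delta(f\varpi)\rangle=\int\langle dV,df\rangle .
\]
In other words, $-\Delta V=\langle F+R,\varpi\rangle$. The conormal planes of $D$ are complex lines and the multiplicities are positive, so $\langle R,\varpi\rangle=|R|$ by \eqref{PL}.

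By Definition \ref{def:area} and the Maurer--Cartan equation, $F$ is the invariant form given by $F(A,B)=\lambda([A,B]_{\mathfrak t})$. If $A\in\mathfrak m_\alpha$ and $(A,A)=1$, then $[A,JA]_{\mathfrak t}$ is dual to $\pm\alpha$. Since $-F$ is a positive multiple of the pull-back of the Fubini--Study form, we get $F(A,JA)=-|(\lambda,\alpha)|$. Hence $\langle F,\varpi\rangle=-2c(\lambda)$, which is the formula for $\Delta V$. Integrating it over $M$ gives $|R|(M)=2c(\lambda)\vol(M)$.
\end{proof}

\begin{theorem}\label{flag}
Let $X$ be the Brownian motion of an invariant metric on $G/H$. Let $\theta_1,\dots,\theta_k$ be the stochastic areas associated with $(\lambda_1,\xi_1),\dots,(\lambda_k,\xi_k)$, and start $X$ outside the zero sets $D_1,\dots,D_k$. Then the conclusion of Theorem \ref{main}(i) holds with $a=0$ and $R_j=2\pi[\mathrm{div}\,\sigma_j]$. The limit of $\theta_j(t)/t$ is a Cauchy variable with parameter $c(\lambda_j)$. These limits are independent if and only if
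\begin{equation}\label{null}
\Hs(D_j\cap D_l)=0,\qquad j\ne l .
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{PL} to each $\sigma_j$ with its own complex structure. It shows that $\omega_j$ has the stated residue and that $|R_j|$ is equivalent to $\Hs|_{D_j}$. We conclude by Theorem \ref{main} and Lemma \ref{flagmass}.
\end{proof}

Consider now $G=\U(n)$ with $(A,B)=-\frac12\mathrm{tr}(AB)$, as in \cite{BDKW}, and $H=\U(n_1)\times\dots\times\U(n_\ell)$. We write $x_{jl}$ for the coefficient of the metric on the root plane of the pair of indices $\{j,l\}$. Let $B$ be a nonempty proper subset of $\{1,\dots,n\}$ which is a union of blocks, and let $I$ be any subset with $|I|=|B|=m$. The minor $\det U_{I,B}$, with rows $I$ and columns $B$, is a matrix coefficient of $\Lambda^m\C^n$ of the kind considered above. Its area form is
\begin{equation}\label{minor}
\omega_{I,B}=d\arg\det U_{I,B}-\mathrm{Im}\sum_{j\in B}(U^*dU)_{jj}.
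\end{equation}
Jacobi's identity $\det U_{I,B}=\pm\det U\cdot\overline{\det U_{I^c,B^c}}$ gives $\omega_{I^c,B^c}=-\omega_{I,B}$. This is the only source of dependence.

\begin{theorem}\label{partial}
Consider a complex partial flag manifold with arbitrary block sizes and an arbitrary invariant metric. Choose a family of distinct pairs $(I,B)$, no two of which are complementary, and start $X$ where the corresponding minors do not vanish. Then \eqref{null} holds, and the variables $\theta_{I,B}(t)/t$ converge jointly in distribution to independent Cauchy variables with parameters
\[
\sum_{j\in B}\sum_{l\notin B}\frac1{x_{jl}} .
\]
For the normal metric, the parameter is $|B|(n-|B|)$.
\end{theorem}

\begin{proof}
The weight is $\lambda=\sum_{j\in B}e_j$, and $(e_j,e_l)=2\delta_{jl}$. This gives the value of $c(\lambda)$, and it remains to check \eqref{null}.

The zero set $D$ of $\det U_{I,B}$ is the projection of
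\[
\widetilde D=\big\{(UH,\mathsf l)\ \big|\ \mathsf l\text{ is a complex line in }U\C^B\cap\C^{I^c}\big\}.
\]
A point of $\widetilde D$ is obtained by choosing a line $\mathsf l\subset\C^{I^c}$, then an $m$-plane containing $\mathsf l$, and then a flag for which $U\C^B$ is this plane. Thus $\widetilde D$ is a compact connected real-analytic manifold of dimension
\[
2(n-m-1)+2(m-1)(n-m)+\big(N-2m(n-m)\big)=N-2 .
\]
Let $(I',B')$ be another pair of the family. The real-analytic function $|\det U_{I',B'}|^2$ on $\widetilde D$ either vanishes identically or has a null zero set. In the second case, the projection of this zero set is $\Hs$-null, as required.

To exclude the first case, it suffices to find a permutation $\tau$ with $\tau(B')=I'$ and $\tau(B)\ne I$, since its matrix then lies in $D$ and has $\det U_{I',B'}=\pm1$. If there were none, every permutation preserving $B'$ would preserve $B$. Then $B$ would be $B'$ or its complement, and $I$ would accordingly be $I'$ or its complement. This has been excluded.
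\end{proof}

Take the normal metric, blocks of a common size $m$, single blocks for $B$, and the last $m$ rows for $I$. We then recover the limit theorem of \cite{Kuijper}, and that of \cite{BDKW} when $m=1$.

\subsection{Rate of convergence}

We keep the setting of Theorem \ref{flag}, with $Z=\bigcup_jD_j$ and $V_j=-\log|\sigma_j|$.

\begin{lemma}\label{cross}
If \eqref{null} holds, then $W=\sum_{j\ne l}|dV_j||dV_l|$ is integrable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Green function of $-\Delta$, shifted by a constant so that $\Gamma\ge1$. It is comparable to $\mathrm{dist}^{2-N}$, or to $1+|\log\mathrm{dist}|$ if $N=2$, and $|\nabla_x\Gamma|\le C\,\mathrm{dist}^{1-N}$. Giraud's estimate for the composition of such kernels gives
\[
\int|\nabla_x\Gamma(x,y)|\,|\nabla_x\Gamma(x,y')|\,dx\le C\,\Gamma(y,y');
\]
see \cite[Chapter 4]{Aubin}. By Lemma \ref{flagmass}, the function $V_j-\int\Gamma(\cdot,y)\,|R_j|(dy)$ is constant outside $D_j$. For $l\neq j$, the set $D_j$ is $|R_l|$-null, so
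\[
\int|dV_j||dV_l|\le C\iint\Gamma\,d|R_j|\,d|R_l|\le C\int(1+V_j)\,d|R_l| .
\]
By Hironaka's theorem \cite{Hironaka}, each irreducible component of $D_l$ is the image of a compact connected complex manifold under a holomorphic map that is generically one-to-one. On this manifold $|R_l|$ lifts to a measure with bounded density. The function $|\sigma_j|^2$ lifts to a real-analytic function, which is not identically zero by \eqref{null}. The logarithm of such a function is integrable by the Weierstrass preparation theorem.
\end{proof}

\begin{theorem}\label{rate}
In the setting of Theorem \ref{flag}, assume \eqref{null}, and let $\mathcal C=\mathcal C(1)$ be the limiting vector. For every $x\in\Omega$ there is a constant $C_x$ such that, for $t\ge1$,
\[
\sup_{u\in\R^k}\sup_{y\in\R}\Big|\Pb_x\big(\langle u,\theta(t)\rangle/t\le y\big)-\Pb\big(\langle u,\mathcal C\rangle\le y\big)\Big|\le\frac{C_x}t .
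\]
The order $1/t$ is optimal. Indeed, for each $j$,
\[
\liminf_{t\to\infty}\ t\,\sup_{y\in\R}\big|\Pb_x(\theta_j(t)/t\le y)-\Pb(\mathcal C_j\le y)\big|\ge\frac{|\mu(V_j)-V_j(x)|}{2(1+c(\lambda_j))^2},
\]
and the right side is positive for almost every $x$.
\end{theorem}

\begin{proof}
Put $\Psi(u)=\sum_jc(\lambda_j)|u_j|$ and $\psi_u=\exp(-\sum_j|u_j|V_j)$. Then $0\le\psi_u\le1$ and $\|1-\psi_u\|_1\le C|u|$. By Lemma \ref{flagmass}, the forms $\zeta_j=-|u_j|dV_j+iu_j\omega_j$ satisfy $\zeta_j\cdot\zeta_j=0$, and $\frac12\Delta V_j=c(\lambda_j)$ on $\Omega$. Applying \eqref{ito} to $\sum_j\zeta_j$, we obtain on $\Omega$
\begin{equation}\label{duhamel}
P_t^u\psi_u=e^{-t\Psi(u)}\psi_u+\int_0^te^{-(t-s)\Psi(u)}P_s^u\rho_u\,ds,\qquad\rho_u=\frac{\psi_u}2\sum_{j\ne l}\zeta_j\cdot\zeta_l,
\end{equation}
with $|\rho_u|\le2|u|^2W$. The local martingale involved is a true martingale because $\int_0^tP_sW(x)\,ds<\infty$. This last fact holds since $W$ is integrable and bounded near $x$, while the heat kernel is bounded away from the diagonal.

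By Proposition \ref{lower} and compactness of the unit sphere, there are $\gamma,\ep_0>0$ such that $\mathcal E(u)$ and $\Psi(u)$ are both at least $\gamma|u|$ for $|u|\le\ep_0$. For such $u$, Lemma \ref{decay} and the boundedness of $P_1:L^1\to L^2$ give $\|P_t^uf\|_1\le Ce^{-\gamma|u|t}\|f\|_1$ for all $t\ge0$. Inserting this in \eqref{duhamel}, we get
\[
\big\|P_t^u1-e^{-t\Psi(u)}\big\|_1\le C(|u|+|u|^2t)\,e^{-\gamma|u|t}.
\]
Formula \eqref{duhamel} at time $1$ also gives $|P_1^u1(x)-e^{-\Psi(u)}|\le C_x|u|$. We write $P_t^u=P_1^uP_{t-1}^u$ and use that $P_1^u:L^1\to L^\infty$ is bounded uniformly in $u$. This yields
\begin{equation}\label{cfbound}
\big|P_t^u1(x)-e^{-t\Psi(u)}\big|\le C_x(|u|+|u|^2t)\,e^{-\gamma|u|t},\qquad t\ge1,\ |u|\le\ep_0 .
\end{equation}

Esseen's inequality \cite[Chapter V]{Petrov} bounds the uniform distance between two distribution functions, with characteristic functions $f_1$ and $f_2$, by an absolute constant times
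\[
\int_{-A}^A\frac{|f_1(s)-f_2(s)|}{|s|}\,ds+\frac{m}{A}.
\]
Here $A>0$ is arbitrary and $m$ is a bound for the density of the second law. We may assume $|u|=1$, so that $m\le1/(\pi\gamma)$. With $A=\ep_0t$, the integrand is at most $C_xt^{-1}(1+|s|)e^{-\gamma|s|}$ by \eqref{cfbound}. The upper bound follows.

For the lower bound, take $k=1$ and drop the index $j$. Then $\rho_u=0$. With $u=s/t$ and $c=c(\lambda)$, formula \eqref{duhamel} becomes
\[
t\big(P_t^u1(x)-e^{-c|s|}\big)=e^{-c|s|}\,t(\psi_u(x)-1)+P_t^u\big(t(1-\psi_u)\big)(x).
\]
As $t\to\infty$, we have $t(1-\psi_u)\to|s|V$ in $L^1$. We claim that $P_t^uV(x)\to e^{-c|s|}\mu(V)$. To see this, write $P_t^u=P^u_{t-A}P_A^u$ with $A$ fixed. Then $P_A^uV\to P_AV$ in $L^1$, the operators $P^u_{t-A}$ are uniformly bounded from $L^1$ to $L^\infty$ for $t\ge A+1$, and $P^u_{t-A}1(x)\to e^{-c|s|}$. The claim follows because $P_AV\to\mu(V)$ in $L^1$ as $A\to\infty$. Hence
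\[
t\big(\E_xe^{is\theta(t)/t}-e^{-c|s|}\big)\longrightarrow|s|e^{-c|s|}\big(\mu(V)-V(x)\big).
\]
The left side is $O(1+|s|)$ uniformly in $t\ge1$, by \eqref{cfbound} if $|s|\le\ep_0t$ and trivially otherwise. We may thus integrate against $\frac12e^{-|s|}ds$. With $f(y)=1/(1+y^2)$, this gives
\[
t\big(\E_xf(\theta(t)/t)-\E f(\mathcal C)\big)\longrightarrow\frac{\mu(V)-V(x)}{(1+c)^2}.
\]
The function $f$ has total variation $2$, which proves the lower bound. Finally, $V$ is real-analytic and nonconstant on the connected set $\Omega$, so its level sets are null.
\end{proof}

\section{Simultaneous Brownian windings on unitary groups and spheres}\label{sec:wind}

We end by translating the results on areas into results on windings. Let $U$ be the unitary Brownian motion, which solves $dU=U\circ dA$ for a Brownian motion $A$ on $\mathfrak u(n)$. Its projection to $\U(n)/\U(1)^n$ is the Brownian motion of the normal metric \cite{BDKW}. The windings of the entries of one row are treated in \cite{BDKW}, and those of the block determinants in one row of blocks in \cite{Kuijper}. We can treat all the minors at once.

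\begin{corollary}\label{minors}
Choose minors $\det U_{I,B}$ of sizes $1\le|B|\le n-1$, with at most one from each complementary pair, and assume that they are nonzero at time $0$. Let $\eta_{I,B}(t)$ be a continuous determination of the argument of $\det U_{I,B}(t)$. As $t\to\infty$, the variables $\eta_{I,B}(t)/t$ converge jointly in distribution to independent Cauchy variables with parameters $|B|(n-|B|)$. In particular, for $n\ge3$, the windings of the $n^2$ entries of $U$ are asymptotically independent, each with parameter $n-1$.
\end{corollary}

\begin{proof}
By \eqref{minor},
\[
\eta_{I,B}(t)-\eta_{I,B}(0)=\theta_{I,B}(t)+\mathrm{Im}\sum_{j\in B}A_{jj}(t).
\]
The last term is a multiple of a real Brownian motion, so it is $o(t)$ almost surely. We conclude by Theorem \ref{partial} for the full flag manifold.
\end{proof}

Two minors taken from the first $m<n$ columns are never complementary. Hence all the minors of the projection of $U$ to the Stiefel manifold of $m$-frames wind independently in the limit. For $m=1$ this projection is a Brownian motion on the sphere, where the coordinates can be replaced by arbitrary homogeneous polynomials.

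\begin{corollary}
Let $X$ be a Brownian motion on the unit sphere $\mathbb S^{2n-1}\subset\C^n$, $n\ge2$. Let $f_1,\dots,f_k$ be homogeneous complex polynomials that do not vanish at $X(0)$, and let $\eta_j(t)$ be a continuous determination of the argument of $f_j(X(t))$. Then
\[
\lim_{t\to\infty}\E\,e^{i\langle u,\eta(t)\rangle/t}=\exp\bigg(-(n-1)\sum_Q\deg(Q)\,\Big|\sum_{j=1}^ku_j\,\mathrm{ord}_Q(f_j)\Big|\bigg),
\]
where $Q$ runs over the irreducible factors of $f_1\cdots f_k$, up to scalars.
\end{corollary}

\begin{proof}
Realize $X$ as the first column of $U$. An irreducible factor $Q$ of degree $m$ defines an area form on $\C P^{n-1}$ with $\lambda=me_1$, for which $c(\lambda)=m(n-1)$. As above, the winding of $Q(X(t))$ differs from the corresponding area by $o(t)$. Distinct factors satisfy \eqref{null}, so their windings are asymptotically independent by Theorem \ref{flag}. Up to an additive constant, $\eta_j$ is the sum of these windings with the coefficients $\mathrm{ord}_Q(f_j)$, and the formula follows.
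\end{proof}

\end{document}
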